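\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{Theorem}\textbf{\theTheorem.}\ }

\newcommand{\cO}{\mathscr{O}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the formality criterion\\ for derived intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arinkin, C\u ald\u araru and
Hablicsek that a clean derived intersection of two smooth subvarieties
is formal over their product exactly when the excess sequence splits.
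From a splitting we write down a resolution of the diagonal which maps
directly to the expected answer.  The converse follows from an
adjunction.  The proof uses neither the HKR isomorphism nor the
formality theorem for self-intersections, and it works when the
characteristic is zero or exceeds the rank of the excess bundle.
\end{abstract}

\section{Introduction}

\para
Let $i:X\to S$ and $j:Y\to S$ be closed embeddings of smooth varieties
whose scheme-theoretic intersection $W$ is also smooth.  The derived
intersection $W'=X\times^R_S Y$ is a dg thickening of $W$, and we name
the maps as follows:
\[
\xymatrix{W' & W\ar[l]\ar[r]^p\ar[d]_q & X\ar[d]^i\\ & Y\ar[r]^j & S.}
\]
The difference between $W$ and $W'$ is governed by the excess bundle
$E=T_S/(T_X+T_Y)$, where all tangent bundles are restricted to $W$.
Indeed, the cohomology algebra of $\cO_{W'}$ is
\[ \Lambda=\Sym(E^\vee[1])=\bigoplus_{n\ge0}\wedge^nE^\vee[n]. \]
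With the zero differential, $\Lambda$ is the structure complex of the
shifted vector bundle $\bbE[-1]$.  Arinkin, C\u ald\u araru and
Hablicsek determined when $W'$ and $\bbE[-1]$ are isomorphic over
$X\times Y$.  Our goal is a short and direct proof of their theorem.

\para
Recall that $W'$ is \emph{formal} over $X\times Y$ if $\cO_{W'}$ and
its cohomology are quasi-isomorphic as dg algebras over
$\cO_{X\times Y}$.  The embedding $W\to W'$ \emph{splits} if it has a
retraction.  It \emph{splits to first order} if a retraction exists on
the first infinitesimal neighborhood $W'^{(1)}$ of $W$.

The equivalence of (1)--(6) below is \cite[Theorem 1.8]{ACH}, where the
characteristic is zero or greater than $\dim S$.  That case is included
here, since $\operatorname{rk}E\le\dim S$.  We add condition (7) because
it shortens the proof.

\begin{Theorem}\label{thm:main}
Suppose that the characteristic of the ground field is zero or greater
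than the rank of $E$.  Then the following conditions are equivalent.
\begin{itemize}
\item[(1)] The dg functors $j^*i_*(-)$ and
  $q_*(p^*(-)\otimes\Sym(E^\vee[1]))$ from $\D(X)$ to $\D(Y)$ are
  isomorphic.
\item[(2)] The dg schemes $W'$ and $\bbE[-1]$ are isomorphic over
  $X\times Y$.
\item[(3)] $W'$ is formal over $X\times Y$.
\item[(4)] $W\to W'$ splits over $X\times Y$.
\item[(5)] $W\to W'$ splits to first order over $X\times Y$.
\item[(6)] The sequence $0\to T_X+T_Y\to T_S\to E\to0$ on $W$ is split.
\item[(7)] Some morphism $\cO_{W'}\to E^\vee[1]$ in $\D(X\times Y)$
  induces an isomorphism on $\cH^{-1}$.
\end{itemize}
\end{Theorem}

\para
The proof is as follows.  Condition (6) provides a retraction
$\rho:\Omega^1_S|_W\to E^\vee$.  Adjoin to the exterior algebra of
$E^\vee$ over $\cO_S$ a variable $\eps$ of degree $1$, and put
\[
\partial\omega=n\,\eps\omega\quad(\omega\in\wedge^nE^\vee),\qquad
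f\otimes g\longmapsto fg+\eps\rho(f\,dg).
\]
In degrees $\le0$ these formulas define a dg algebra on $S\times S$
which resolves the diagonal.  Setting $\eps=0$ then gives an algebra map
$\cO_{W'}\to\Lambda$.  The cohomology of each side is an exterior
algebra, so we only have to examine this map in degree $-1$, where it is
$\rho$.  Conversely, a morphism as in (7) factors through the
restriction of $\cO_{W'}$ to $W$.  The sheaf $\cH^{-1}$ of this
restriction is $\Omega^1_S|_W$, and we recover a retraction.

\para
The proof in~\cite{ACH} rests on the formality theorem for
self-intersections of~\cite{AC}, applied to the diagonal.  A homotopy
between two projections turns the resulting isomorphism into one over
the product, which is then transported to $W'$ by base change.  The two
converse implications are treated separately: $(1)\Rightarrow(6)$ by a
further Koszul computation, and $(5)\Rightarrow(6)$ by tangent complexes
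and a dg version of a result from EGA.

Grivaux~\cite{G1} independently obtained the criterion for the
underlying complexes, which corresponds to $(1)\Leftrightarrow(6)$.  He
restricts the Atiyah--Kashiwara complex of one subvariety to the other
and analyzes the result using a filtration on exterior powers.  He then
compares it with a Koszul complex in all degrees, using a local
connection.  Bozec and Grivaux~\cite[Theorem 2.6 and \S3.3]{BG} have a
brief argument for the underlying complexes when a global Koszul complex
is available, for example when $S$ is open in a projective space.

\para
Several of our ingredients come from these works.  The reduction to the
diagonal is classical and is used in~\cite{ACH} and~\cite{G1}.  Our
resolution is a variant of the Atiyah--Kashiwara complex, which is due
to Kashiwara and was developed, together with its product, by
Grivaux~\cite[\S2.2 and \S3.1]{G2}.  Lemma~\ref{lem:koszul} is a standard
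computation; compare \cite[Proposition A.3]{CKS} and \cite[\S2.2]{BG}.
The adjunction argument is the one applied to Koszul complexes
in~\cite[Theorem 2.6]{BG}.

The simplification comes from two observations.  First, Kashiwara's
construction can be applied to $E^\vee$ itself in place of a conormal
bundle.  There is then no self-intersection to study and no restricted
complex to analyze, and the product takes care of all degrees below
$-1$.  Second, the adjunction argument needs no global Koszul complex
and only the weak hypothesis (7), so it handles (1) and (5) together.
Beyond standard commutative and homological algebra we quote one result,
To\"en's theorem on kernels.  As in~\cite{ACH}, it serves only to restate
(1) in terms of complexes.

\para
Section~\ref{sec:background} fixes a model of $W'$ over $X\times Y$ and
describes it in degrees $0$ and $-1$.  Section~\ref{sec:proof} contains
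the proof of Theorem~\ref{thm:main}.

\para
\textbf{Conventions.}
As in~\cite{ACH}, varieties are quasi-projective over a field.  If $W$
is disconnected, the rank of $E$ means its largest rank on a component.
We write $\D(-)$ for the quasi-coherent derived category or its dg
enhancement, and functors between such categories are derived.  A sheaf
on a closed subscheme is identified with its direct image.

\section{Background on derived intersections}\label{sec:background}

In this section we spell out the objects that appear in
Theorem~\ref{thm:main}.  The characteristic plays no role here.

\para
A \emph{dg algebra} on a scheme $Z$ will be a quasi-coherent
graded-commutative dg $\cO_Z$-algebra in degrees $\le0$, in which odd
elements square to zero.  We denote its differential by $\partial$.
Such algebras are the structure complexes of dg schemes affine over $Z$
(see \cite{CK} and \cite[\S2]{ACH}).  Morphisms of dg schemes over $Z$
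are obtained from algebra maps by reversing arrows and inverting
quasi-isomorphisms.  In particular each of them induces a map of
cohomology algebras and a morphism in $\D(Z)$.

\para\label{par:tate}
Let $P$ be a dg algebra with coherent terms on a quasi-projective scheme
$M$, such that $\cO_M\to\cH^0(P)$ is onto.  Then $P$ has a \emph{locally
free resolution}: a quasi-isomorphism of dg algebras $\gamma:R\to P$
with $R^0=\cO_M$ and every $R^{-n}$ a vector bundle.

This is Tate's process of killing cycles~\cite{Tate,CK}.  Start from
$R=\cO_M$.  For $n=1,2,\dots$ in turn, choose a vector bundle $V$ and a
surjection $v\mapsto(z_v,y_v)$ from $V$ onto the coherent sheaf
\[ \{(z,y)\in R^{1-n}\oplus P^{-n}\ :\ \partial z=0,\ \gamma(z)=\partial y\}. \]
Adjoin $V$ freely to $R$ in degree $-n$, with $\partial v=z_v$ and
$\gamma(v)=y_v$.  This step makes the cone of $\gamma$ exact in degree
$-n$ and leaves it exact in higher degrees.

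\para\label{par:model}
From now on $M=S\times S$ and $Z=X\times Y\subset M$.  Let $I$ be the
ideal of the diagonal $\Delta\subset M$.  Then $J=I\cO_Z$ is the ideal
of the embedding $w=(p,q):W\to Z$.  As a dg scheme over $Z$, the derived
intersection is $Z\times^R_M\Delta$.  Thus its structure complex is
\[ A=\cO_{W'}=R\otimes_{\cO_M}\cO_Z, \]
where $R\to\cO_\Delta$ is a locally free resolution.  We have
$A^0=\cO_Z$, $\partial A^{-1}=J$ and $\cH^0(A)=\cO_W$.

We are free to choose $R$.  Indeed, two choices $R_1$ and $R_2$ both
receive quasi-isomorphisms from a locally free resolution of
$R_1\times_{\cO_\Delta}R_2$, and tensor products preserve
quasi-isomorphisms between bounded above complexes of flat modules.

\para\label{par:kernel}
To\"en's theorem \cite[Theorem 8.9]{Toen} says that, for quasi-compact
separated schemes $X$ and $Y$ over a field, taking integral transforms
identifies $\D(X\times Y)$ with the category of dg (quasi-)functors
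$\D(X)\to\D(Y)$ that preserve direct sums.  By base change and the
projection formula, the functors in (1) have kernels
$(i\times j)^*\cO_\Delta=A$ and $\Lambda$.  Hence (1) says that
$A\cong\Lambda$ in $\D(Z)$.

\para
Put $\Omega=\Omega^1_S|_W=I\otimes_{\cO_M}\cO_W$.  We write
$[u]\in\Omega$ for the class of $u\in I$, so that
$df=[1\otimes f-f\otimes1]$.  The surjection $I\to J$ induces a
surjection $\kappa:\Omega\to J/J^2$.  Since $W$ is smooth, $J/J^2$ is a
subbundle of $\Omega^1_X|_W\oplus\Omega^1_Y|_W$, and in these terms
$\kappa(\alpha)=(-\alpha|_X,\alpha|_Y)$.  So $\ker\kappa$ is the
annihilator of $T_X+T_Y$, and the dual of the sequence in (6) is
\begin{equation}\label{eq:excess}\tag{a}
0\longrightarrow E^\vee\longrightarrow\Omega
\xrightarrow{\ \kappa\ }J/J^2\longrightarrow0.
\end{equation}

Define $\theta:A^{-1}\to\Omega$ by $\theta(x\otimes1)=[\partial x]$ for
$x\in R^{-1}$.  Tensoring the exact sequence
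$R^{-2}\to R^{-1}\to I\to0$ with $\cO_W$ shows that $\theta$ induces an
isomorphism
\begin{equation}\label{eq:theta}\tag{b}
\cH^{-1}(A/JA)=A^{-1}/(\partial A^{-2}+JA^{-1})\ \cong\ \Omega.
\end{equation}

\para\label{par:first}
The ideal of $W$ in $W'$ is $\fJ=J\oplus A^{<0}$, and the first
infinitesimal neighborhood $W'^{(1)}$ has structure complex $A/\fJ^2$.
The terms of $\fJ^2$ in degrees $0$ and $-1$ are $J^2$ and $JA^{-1}$.
By~\eqref{eq:theta}, the truncation of $A/\fJ^2$ is therefore
\[ Q=\tau_{\ge-1}(A/\fJ^2)=\bigl[\,\Omega\xrightarrow{\ \kappa\ }\cO_Z/J^2\,\bigr], \]
and the quotient map $A\to Q$ is $\theta$ in degree $-1$.
By~\eqref{eq:excess} we have $\cH^{-1}(Q)=E^\vee$ and $\cH^0(Q)=\cO_W$.

One may instead define $W'^{(1)}$ intrinsically, by the square-zero
extension $\tau_{\ge-1}A$ of $\cO_W$ by $E^\vee[1]$.  By
Lemma~\ref{lem:koszul} below this algebra is quasi-isomorphic to $Q$,
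and our proof applies to either definition.

\section{The proof of the main theorem}\label{sec:proof}

We keep the notation of Section~\ref{sec:background}.  The following
lemma is the only local computation in the proof, and it serves both
directions.

\begin{Lemma}\label{lem:koszul}
The map $\theta$ induces an isomorphism from $\cH^{-1}(A)$ onto
$E^\vee\subset\Omega$, and $\cH^*(A)$ is the exterior algebra of
$\cH^{-1}(A)$ over $\cO_W$.
\end{Lemma}

\begin{proof}
The cohomology of $A$ is a module over $\cH^0(A)=\cO_W$, so we may pass
to stalks at a point of $W$.  Choose minimal generators $u_1,\dots,u_s$
of $I$, ordered so that the images $\bar u_1,\dots,\bar u_c$ of the
first $c$ are minimal generators of $J$.  After subtracting combinations
of $u_1,\dots,u_c$ from the others, we may assume that
$u_{c+1},\dots,u_s$ map to zero in $\cO_Z$.  Since $M$, $\Delta$, $Z$
and $W$ are smooth, both $u_1,\dots,u_s$ and $\bar u_1,\dots,\bar u_c$
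are regular sequences.  Their classes are bases of $\Omega$ and $J/J^2$.
By~\eqref{eq:excess}, the classes $[u_{c+1}],\dots,[u_s]$ form a basis
of $E^\vee$.

Let $K$ be the Koszul algebra over $\cO_M$ with generators
$e_1,\dots,e_s$ in degree $-1$ and $\partial e_a=u_a$.  Sending $e_a$ to
a preimage of $u_a$ in $R^{-1}$ defines a map of dg algebras $K\to R$.
Both sides are free resolutions of $\cO_\Delta$, so $K\otimes\cO_Z\to A$
is a quasi-isomorphism.  Now $K\otimes\cO_Z$ is the tensor product of
the Koszul resolution of $\cO_W$ on $e_1,\dots,e_c$ with an exterior
algebra on the cycles $e_{c+1},\dots,e_s$.  Hence $\cH^*(A)$ is the
exterior algebra over $\cO_W$ on these cycles, and $\theta$ sends them
to $[u_{c+1}],\dots,[u_s]$.
\end{proof}

\begin{Proposition}\label{prop:direct}
Suppose that $1,\dots,\operatorname{rk}E$ are invertible in the ground
field, and let $\rho:\Omega\to E^\vee$ be a retraction of the inclusion.
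Then for a suitable choice of $R$ there is a quasi-isomorphism
$\Phi:A\to\Lambda$ of dg algebras on $Z$.
\end{Proposition}

\begin{proof}
Let $L$ be the exterior algebra of $E^\vee$ over $\cO_S$, so that
$L^0=\cO_S$ and $L^{-n}=\wedge^nE^\vee$ for $n\ge1$.  Adjoin a
graded-commuting variable $\eps$ of degree $1$, with $\eps^2=0$, and let
$P$ be the part of $L[\eps]$ in degrees $\le0$:
\[ P=\cO_S\oplus L^{<0}\oplus\eps L^{<0}. \]
For $\omega\in L^{-n}$ put $\partial\omega=n\,\eps\omega$ and
$\partial(\eps\omega)=0$.  This is $\eps$ times the Euler derivation of
$L$, so it is a derivation of degree $1$ and square zero.

We regard $P$ as a sheaf on $\Delta\subset M$.  The usual ring
isomorphism $\cO_M/I^2\cong\cO_S\oplus\Omega^1_S$, followed by $\rho$ on
the second summand, gives a ring map
\[
\sigma:\cO_M\longrightarrow P^0=\cO_S\oplus\eps E^\vee,\qquad
\sigma(f\otimes g)=fg+\eps\rho(f\,dg|_W).
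\]
In particular $\sigma(u)=\eps\rho([u])$ for $u\in I$.  Since $\partial$
vanishes on $P^0$, this makes $P$ a dg algebra on $M$.  Each term
$P^{-n}$ is coherent, being an extension of the coherent
$\cO_\Delta$-module $L^{-n}$ by $\eps L^{-n-1}$.

There are two maps of dg algebras on $M$,
\[ \cO_\Delta\longleftarrow P\longrightarrow\Lambda. \]
The left one is the projection to $\cO_S$.  It is a quasi-isomorphism,
because our hypothesis on the field makes
$\partial:L^{<0}\to\eps L^{<0}$ bijective.  The right one kills
$\eps L^{<0}$, restricts $\cO_S$ to $\cO_W$, and is the identity on
$L^{<0}$.

Choose a locally free resolution $\gamma:R\to P$ as
in~(\ref{par:tate}).  Through the left map $R$ resolves $\cO_\Delta$, so
we may use it to define $A$.  As $\cO_M$ acts on $\Lambda$ through
$\cO_Z$, the composite $R\to P\to\Lambda$ induces a map of dg algebras
on $Z$,
\[ \Phi:A=R\otimes_{\cO_M}\cO_Z\longrightarrow\Lambda. \]

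It remains to compute $\Phi$ in degree $-1$.  For $x\in R^{-1}$ write
$\gamma(x)=e+\eps\omega$, with $e\in E^\vee$ and
$\omega\in\wedge^2E^\vee$.  Then $\Phi(x\otimes1)=e$, while
\[ \eps e=\partial\gamma(x)=\sigma(\partial x)=\eps\rho([\partial x]). \]
Thus $\Phi=\rho\circ\theta$ in degree $-1$, and $\cH^{-1}(\Phi)$ is an
isomorphism by Lemma~\ref{lem:koszul}.  By the same lemma $\cH^*(\Phi)$
is a map of exterior $\cO_W$-algebras generated in degree $-1$.  It is
therefore an isomorphism.
\end{proof}

\begin{Proposition}\label{prop:converse}
If a morphism $\psi:A\to E^\vee[1]$ in $\D(Z)$ induces an isomorphism on
$\cH^{-1}$, then the sequence~\eqref{eq:excess} splits.\footnote{A
remark at the end of \S6 of the arXiv text of~\cite{G1} states that such
a morphism exists even without a splitting.  This cannot hold in
general.  For $E$ of rank one it would always split the complex $A$,
contrary to Theorem~1.1 of that paper in the case where $X=Y$ is a plane
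conic.}
\end{Proposition}

\begin{proof}
Since $A$ is a bounded above complex of vector bundles, the unit
$A\to w_*w^*A$ of the derived adjunction is the quotient map
$A\to A/JA$.  The target of $\psi$ is a direct image from $W$, so $\psi$
factors through this unit.  By~\eqref{eq:theta}, the isomorphism
$\cH^{-1}(\psi)$ then factors as
\[ \cH^{-1}(A)\xrightarrow{\ \theta\ }\Omega\longrightarrow E^\vee. \]
By Lemma~\ref{lem:koszul} the first arrow is an isomorphism onto
$E^\vee\subset\Omega$.  The kernel of the second arrow is therefore a
complement to $E^\vee$.
\end{proof}

\para
\textbf{Proof of Theorem~\ref{thm:main}.}
We show that
\[
(6)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)
\Rightarrow(7)\Rightarrow(6)
\qquad\text{and}\qquad
(2)\Rightarrow(1)\Rightarrow(7).
\]
As~\eqref{eq:excess} is dual to the sequence in (6),
Proposition~\ref{prop:direct} gives $(6)\Rightarrow(2)$ and
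Proposition~\ref{prop:converse} gives $(7)\Rightarrow(6)$.

We have $(2)\Rightarrow(3)$ because $\Lambda$ has zero differential.  If
(3) holds, the inclusion $\cO_W=\cH^0(A)\to\cH^*(A)$ defines a morphism
$W'\to W$ over $Z$.  This is a retraction, since the identity is the
only endomorphism of the closed subscheme $W$ over $Z$.  Hence
$(3)\Rightarrow(4)$.  Restricting a retraction to $W'^{(1)}$ gives
$(4)\Rightarrow(5)$.

Assume (5).  The retraction, followed by the truncation
in~(\ref{par:first}), gives a section of $Q\to\cO_W$ in $\D(Z)$.  So the
exact triangle $E^\vee[1]\to Q\to\cO_W$ splits, and there is a morphism
$Q\to E^\vee[1]$ which is the identity on $\cH^{-1}$.  By
Lemma~\ref{lem:koszul}, its composite with $A\to Q$ satisfies (7).

Finally, by~(\ref{par:kernel}) condition (1) says that $A\cong\Lambda$
in $\D(Z)$.  This follows from (2) by forgetting the product, and it
implies (7) by projecting $\Lambda$ to its summand $E^\vee[1]$.
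\qed

\end{document}
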